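\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\he}{\hat{e}}
\newcommand{\hf}{\hat{f}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\vac}{\mathbf{1}}

\begin{document}

\title[Two generators for McKay's coset subalgebras]
{McKay's observation and coset subalgebras of $V_{\sqrt{2}E_8}$:
a short proof of generation by two conformal vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
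\subjclass{17B68, 17B69, 20D08}

\begin{abstract}
Lam, Yamada and Yamauchi attached a coset subalgebra $U$ of the lattice
VOA $V_{\sqrt{2}E_8}$ to each node of the extended $E_8$ diagram. They
proved, case by case, that $U$ is generated by two conformal vectors of
central charge $1/2$. We give a short proof for all nine nodes together.
It averages the bound $h\le 1/2$ on highest weights over a cyclic orbit
of conformal vectors, and it uses no characters, singular vectors or
decompositions of $U$. The structure of $U$ is derived separately in an
appendix.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the vertex operator algebras (VOAs) which Lam, Yamada
and Yamauchi \cite{lyy1,lyy2} introduced in connection with McKay's
observation \cite{c,mck}. The product of two $2A$-involutions of the
Monster lies in one of nine conjugacy classes, and these classes label
the nodes of the extended $E_8$ diagram:
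\begin{equation}\label{mckay}
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3C&&&&\\
&&&&&&&&&&|&&&&\\
1A&-&2A&-&3A&-&4A&-&5A&-&6A&-&4B&-&2B.
\end{array}
\end{equation}
Each node determines a coset subalgebra $U\subset V_{\sqrt2E_8}$ and two
conformal vectors $\he,\hf\in U$ of central charge $1/2$. The main
theorem of \cite{lyy2} says that $\he$ and $\hf$ generate both the Griess
algebra $U_2$ and the whole VOA $U$.

The proof in \cite{lyy2} first finds the structure of $U$ and then
produces its constituents from $U_2$. The $4A$, $5A$, $6A$ and $3C$ cases
each need a separate calculation. For $3C$, for instance, characters are
compared up to weight $23$, and the norm of a vector of weight $8$ is
computed in two ways. The $3A$ case was treated earlier by Sakuma and
Yamauchi \cite{sy}. Later work on VOAs generated by two such conformal
vectors \cite{jz,z} also goes case by case through Virasoro frames.

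We shall replace these calculations by one inequality. Suppose that
$\he$ and $\hf$ generate a proper subalgebra, and let $T$ be the lowest
weight subspace of its orthogonal complement in $U$. Every conformal
vector of central charge $1/2$ in the subalgebra has eigenvalues at most
$1/2$ on $T$. A suitable average of these vectors is a positive
combination of commuting conformal vectors whose sum is the Virasoro
element of $U$. This forces the weight of $T$ to be at most $2$, apart
from one possibility in weight $3$, which would give $\he$ the forbidden
eigenvalue $15/32$. Beyond the construction of $U$, the proof uses only
the unitary representations of central charge $1/2$, the lattice VOA of
a vector of norm $4$, and Miyamoto's involutions.

Some ingredients have appeared before. Orthogonal complements are used,
together with fusion rules, in the $5A$ and $3C$ cases of \cite{lyy2}.
The dihedral symmetry in Lemma \ref{griess} is from \cite{lyy1}. Jiang,
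Lam and Yamauchi \cite[Lemma 2.18]{jly} use a related bound on top
weights of modules for VOAs generated by Ising vectors of $\sigma$-type.
We have not found such a bound applied to the generators of $U$.

Section 2 sets up the notation. Section 3 proves the main theorem and
records the conjugacy class of $\tau_{\he}\tau_{\hf}$ when $U$ lies in
the Moonshine VOA $V^\natural$. Appendix A recovers the structure of $U$
in the nine cases. It uses more representation theory, but Section 3 does
not depend on it. No result of \cite{lyy2} is assumed. We do not revisit
its classification of irreducible modules and automorphisms, or its
embeddings of $U$ into $V^\natural$.

\section{Preliminary}

Our notation for lattice VOAs follows \cite{flm}, and
$Y(x,z)=\sum_m x_mz^{-m-1}$. Let $\Phi$ be the root system of $E_8$,
let $\h=\C\otimes E_8$, and let
$V=V_{\sqrt2E_8}=M(1)\otimes\C[\sqrt2E_8]$, with Virasoro element $\om$.
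The cocycle is trivial, so the isometries of $E_8$ act on $V$. We have
\begin{equation}\label{low}
V_1=\h(-1)\vac,\qquad
V_2=\h(-2)\vac\oplus\h(-1)\h(-1)\vac\oplus
\bigoplus_{\al\in\Phi}\C e^{\sqrt2\al}.
\end{equation}
The standard positive definite hermitian form $(\,\cdot\,,\,\cdot\,)$ on
$V$ makes the vectors $e^{\sqrt2\gamma}$, $\gamma\in E_8$, orthonormal.
For $\al\in\Phi$ it satisfies $\al(m)^*=\al(-m)$ and
$((e^{\sqrt2\al})_m)^*=(e^{-\sqrt2\al})_{2-m}$. We call $x\in V_2$
\emph{real} if $(x_m)^*=x_{2-m}$ for all $m$. All conformal vectors below
are real, as their defining formulas show.

\subsection{Conformal vectors}

Under a real conformal vector $x$, the space $V$ is a direct sum of
unitary highest weight modules $L(c,h)$. In particular, $x_1$ is positive
semidefinite. If $c=1/2$, we call $x$ an \emph{Ising vector}. In this
case \cite{fqs}
\begin{equation}\label{ising}
h\in\{0,\ 1/16,\ 1/2\}.
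\end{equation}
Miyamoto \cite{m} proved that the map $\tau_x$, which is $-1$ on the
summands with $h=1/16$ and $1$ on the others, is an automorphism. On
$V_2$ it is a polynomial in $x_1$, because its value on an eigenvector of
$x_1$ depends only on the eigenvalue.

Let $R\subset E_8$ be an indecomposable root lattice with root system
$\Psi$ and Coxeter number $h$. Let $\om(R)$ be the Virasoro element of
$V_{\sqrt2R}$, and put
\begin{equation}\label{cv}
\tom(R)=\frac1{h+2}\Big(2\om(R)+\sum_{\al\in\Psi}e^{\sqrt2\al}\Big),
\qquad s(R)=\om(R)-\tom(R).
\end{equation}
By \cite{dlmn}, these are commuting conformal vectors, and $\tom(R)$ has
central charge $2\,\mathrm{rank}(R)/(h+2)$. Thus $\tom(A_1)$ and
$\tom(E_8)$ are Ising vectors, and so is
\[
w_\al=s(\Z\al)=\tfrac18\al(-1)^2\vac-\tfrac14
(e^{\sqrt2\al}+e^{-\sqrt2\al}),\qquad \al\in\Phi.
\]
Since $\om(R)=\frac1{2h}\sum_{\al\in\Psi^+}\al(-1)^2\vac$, we have
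$s(R)=\frac4{h+2}\sum_{\al\in\Psi^+}w_\al$.

\begin{lemma}\label{weyl}
A vector $v\in V$ satisfies $s(R)_1v=0$ if and only if $(w_\al)_1v=0$ for
all $\al\in\Psi$. Such a vector is fixed by the Weyl group of $R$.
\end{lemma}

\begin{proof}
The first assertion holds because each $(w_\al)_1$ is positive
semidefinite. For the second (cf.\ \cite{m}), put $\be=\sqrt2\al$. Then
$\la\be,\be\ra=4$ and $\la\be,\sqrt2E_8\ra\subset2\Z$. So $V$ is a direct
sum of spaces $M\otimes M'$, where $M$ is $V_{\Z\be}$ or
$V_{\be/2+\Z\be}$ and $M'$ is a Fock space for $\be^\perp$. The
reflection in $\al$ acts only on $M$. With respect to $w_\al$ and
$\tom(\Z\al)$ we have \cite{dmz}
\[
V_{\Z\be}=[0,0]\oplus[\tfrac12,\tfrac12],\qquad
V_{\be/2+\Z\be}=[0,\tfrac12]\oplus[\tfrac12,0],
\]
where $[h,h']=L(\frac12,h)\otimes L(\frac12,h')$. The kernel of
$(w_\al)_1$ lies in the summands $[0,0]$ and $[0,\frac12]$, which are
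generated by $\vac$ and $e^{\be/2}+e^{-\be/2}$. The reflection fixes
these two vectors and both conformal vectors, so it fixes the kernel
pointwise.
\end{proof}

\subsection{Extended $E_8$ diagram and coset subalgebras}

Regard the nodes of \eqref{mckay} as the simple roots and the lowest root
of $E_8$. Fix a node $\al_i$, and let $L$ be the lattice spanned by the
other eight. The group $E_8/L$ is cyclic and is generated by $\al_i+L$.
Its order $n$ is the numeral in the label of the node. Write
$L=R_1\oplus\cdots\oplus R_l$ with $R_k$ indecomposable of Coxeter number
$h_k$. The possibilities are as follows; the last column is needed only
for Corollary \ref{monster}.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
\text{node}&L&h_k+2&2^{10}(\he,\hf)\\ \hline
1A&E_8&32&256\\
2A&A_1\oplus E_7&4,\ 20&32\\
3A&A_2\oplus E_6&5,\ 14&13\\
4A&A_3\oplus D_5&6,\ 10&8\\
5A&A_4\oplus A_4&7,\ 7&6\\
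6A&A_1\oplus A_2\oplus A_5&4,\ 5,\ 8&5\\
4B&A_1\oplus A_7&4,\ 10&4\\
2B&D_8&16&0\\
3C&A_8&11&4
\end{array}
\end{equation}

Put $\om^k=\om(R_k)$, $\tom^k=\tom(R_k)$ and $s^k=s(R_k)$. The coset
subalgebra is
\[
U=\{v\in V\mid (s^k)_1v=0\text{ for }1\le k\le l\}.
\]
It is a VOA with Virasoro element $\om'=\sum_k\tom^k$. On $U$ we have
$(\tom^k)_1=(\om^k)_1$. If $\gamma\in E_8$ has projection
$\gamma_k\in R_k^*$, then
\begin{equation}\label{spec}
\text{the eigenvalues of $(\om^k)_1$ on $M(1)\otimes e^{\sqrt2\gamma}$
lie in }\la\gamma_k,\gamma_k\ra+\Z_{\ge0}.
\end{equation}

Let $\xi=e^{2\pi\sqrt{-1}/n}$, and let $\sigma$ act as $\xi^j$ on
$V_{\sqrt2(j\al_i+L)}$. This unitary automorphism has the form
$\exp(\mathbf a(0))$ with $\mathbf a\in\h$. It fixes each $s^k$, so it
preserves $U$. Define Ising vectors
\[
\he=\tom(E_8),\qquad \he^{\,j}=\sigma^j\he\quad(j\in\Z/n\Z),\qquad
\hf=\he^{\,1}.
\]
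Since $s(E_8)_1\he=0$, Lemma \ref{weyl} gives $\he\in U$, and hence
$\he^{\,j}\in U$. Let $H_j=\Phi\cap(j\al_i+L)$ and put
\[
X^0=\sum_{k=1}^l(h_k+2)\tom^k,\qquad
X^j=\sum_{\al\in H_j}e^{\sqrt2\al}\quad(1\le j\le n-1).
\]
Sorting the roots of $E_8$ by cosets in \eqref{cv}, we obtain
\begin{equation}\label{fourier}
32\,\he^{\,j}=\sum_{m=0}^{n-1}\xi^{jm}X^m,\qquad
X^m=\frac{32}{n}\sum_{j=0}^{n-1}\xi^{-jm}\he^{\,j}.
\end{equation}
In particular, every $X^m$ lies in $U$.

\section{Generators of $U$ and Miyamoto's $\tau$-involutions}

The following is the main theorem of \cite{lyy2}. We prove its two parts
in turn.

\begin{theorem}\label{main}
For each of the nine nodes,

$(1)$ the vectors $\he$ and $\hf$ generate the Griess algebra $U_2$;

$(2)$ the vectors $\he$ and $\hf$ generate the VOA $U$.
\end{theorem}

\subsection{The Griess algebra}

\begin{lemma}\label{basis}
We have $U_1=0$, and $U_2$ is spanned by $\tom^1,\dots,\tom^l$ and
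$X^1,\dots,X^{n-1}$.
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, the Weyl group $W$ of $L$ fixes $U$ pointwise. The
spaces $\C\otimes R_k$ are inequivalent nontrivial irreducible
representations of $W$. So $\h$ has no invariants, which gives $U_1=0$,
and the invariants in $\h(-1)\h(-1)\vac$ are spanned by the $\om^k$.

The group $W$ is transitive on the roots of each $R_k$. It is also
transitive on $H_j$ for $j\ne0$, by the usual argument for minuscule
weights. Indeed, for distinct $\be,\be'\in H_j$ write
$\be-\be'=\delta_1+\cdots+\delta_t$ as a shortest sum of roots of $L$.
No two summands have negative inner product, so
$\la\be-\be',\delta_1\ra\ge2$. As $\be,\be'\ne\pm\delta_1$, this forces
$\la\be',\delta_1\ra=-1$. The reflection in $\delta_1$ therefore sends
$\be'$ to $\be'+\delta_1$, and we conclude by induction on $t$.

By \eqref{low}, the $W$-invariants in $V_2$ are thus spanned by the
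$s^k$, $\tom^k$ and $X^j$. The operator $\sum_k(s^k)_1$ acts as $2$ on
the $s^k$ and kills the others.
\end{proof}

Since $U_1=0$, the product $x_1y$ on $U_2$ is commutative. Let $\G$ be
the subalgebra of $U_2$ generated by $\he$ and $\hf$.

\begin{lemma}\label{griess}
We have $\tau_{\he^{\,j}}\he^{\,m}=\he^{\,2j-m}$ for all $j,m$, and
$\G=U_2$.
\end{lemma}

\begin{proof}
Each $(e^{\sqrt2\al})_1$ kills $V_1$, so $\he_1$ acts on $V_1$ as
$\om_1/16=1/16$. Hence $\tau_{\he}=-1$ on $V_1$, and $\tau_{\he}$ inverts
$\sigma=\exp(\mathbf a(0))$. It also fixes $\he$, so
$\tau_{\he}\he^{\,m}=\he^{\,-m}$. Conjugating by $\sigma^j$ gives the
first assertion.

For an Ising vector $x\in\G$, the map $\tau_x$ preserves $\G$, being a
polynomial in $x_1$ on $V_2$. Since
$\he^{\,j+1}=\tau_{\he^{\,j}}\he^{\,j-1}$, all the $\he^{\,j}$ lie in
$\G$. By \eqref{fourier}, so do all the $X^m$.

It remains to obtain the $\tom^k$. The elements $\tom^k/2$ are orthogonal
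idempotents. If the $h_k$ are distinct, each $\tom^k$ is therefore a
polynomial in $X^0$ without constant term.

By \eqref{table}, only $L=A_4\oplus A_4$ is left. The vector
$y=(X^1)_1X^4\in\G$ is fixed by $\sigma$, so it lies in
$\C\tom^1+\C\tom^2$. As $H_4$ is a single $W$-orbit, the projections of
its elements to $R_k^*$ have a common norm $\mu_k$, and
$(\tom^k)_1X^4=\mu_kX^4$. Hence
\begin{equation}\label{y}
(y,\tom^k)=(X^4,(X^4)_1\tom^k)=\mu_k\,(X^4,X^4).
\end{equation}
Now $\mu_1+\mu_2=2$, and all norms in $A_4^*$ lie in $\frac25\Z$. So
$\mu_1\ne\mu_2$, whereas $(X^0,\tom^1)=(X^0,\tom^2)\ne0$. Thus $y$ and
$X^0$ span $\C\tom^1+\C\tom^2$.
\end{proof}

\subsection{Higher weights}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Part (1) is Lemma \ref{griess}. Let $\A$ be the vertex subalgebra
generated by $\he$ and $\hf$. It is graded and contains
$U_0\oplus U_1\oplus U_2$. Suppose that $\A\ne U$, and let $T\ne0$ be the
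lowest weight subspace of $U\cap\A^\perp$. Its weight $N$ is at least $3$.

If $x\in U_2$ is real, then $x_m$ and its adjoint $x_{2-m}$ preserve
$\A$, so $x_m$ preserves $U\cap\A^\perp$. Hence $x_1T\subset T$, and
$x_mT=0$ for $m\ge2$. By \eqref{ising}, for every Ising vector $x\in U_2$,
\begin{equation}\label{top}
\text{the eigenvalues of $x_1$ on $T$ lie in }\{0,\ 1/16,\ 1/2\}.
\end{equation}

The commuting operators $(\tom^k)_1$ are simultaneously diagonalizable on
$T$. Let $v\in T$ be any common eigenvector of length one, with
eigenvalues $\lambda_k\ge0$. Then $\sum_k\lambda_k=N$, and
\eqref{fourier} and \eqref{top} give
\begin{equation}\label{key}
\sum_k(h_k+2)\lambda_k=((X^0)_1v,v)
=\frac{32}{n}\sum_{j=0}^{n-1}((\he^{\,j})_1v,v)\le16.
\end{equation}
Let $a$ be the eigenvalue $\lambda_k$ for the component $A_1$ of $L$,
and put $a=0$ if there is no such component. Since $\tom(A_1)$ is an
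Ising vector, \eqref{top} gives $a\le1/2$.

If $L$ has no component $A_2$, then $h_k+2\ge6$ for all components other
than $A_1$. So \eqref{key} gives $6N\le16+2a\le17$, contrary to $N\ge3$.

Otherwise $L=K\oplus R$, where $(K,R)$ is $(A_2,E_6)$ or
$(A_1\oplus A_2,A_5)$. Let $b$ and $c$ be the eigenvalues for $A_2$ and
$R$. Then $4a+5b+8c\le16$, that is,
\[
5N+3c\le16+a\le33/2.
\]
Hence $N=3$ and $c\le1/2$. Let $\gamma\in E_8$ be such that $v$ has a
nonzero component in $M(1)\otimes e^{\sqrt2\gamma}$. The minimal norm of
$R^*$ is $4/3$ or $5/6$, so \eqref{spec} shows that $\gamma$ is
orthogonal to $R$. The integral lattice $E_8\cap R^\perp$ contains $K$
with finite index, and $\det K$ is squarefree, so $E_8\cap R^\perp=K$.
Thus $\gamma\in L$. It follows that $\sigma v=v$ and, by \eqref{spec},
that $a,b,c$ are integers. So $a=c=0$, $b=3$ and $(X^0)_1v=15v$.

Such vectors $v$ span $T$. Therefore $\sigma$ is the identity on $T$, and
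the operators $(\he^{\,j})_1=\sigma^j\he_1\sigma^{-j}$ all agree on $T$.
By \eqref{fourier}, they act as $(X^0)_1/32=15/32$. This contradicts
\eqref{top}.
\end{proof}

\subsection{The product of two Miyamoto involutions}

The conjugacy class of $\tau_{\he}\tau_{\hf}$ can be read off from known
facts about the Monster. The map $x\mapsto\tau_x$ is a bijection from the
Ising vectors of $V^\natural$ to the $2A$-involutions \cite{m,ho}.
Moreover, $\tau_x\tau_y$ lies in one of the classes in \eqref{mckay},
and its class determines $2^{10}\la x,y\ra$ as in the last column of
\eqref{table}, where $x_3y=\la x,y\ra\vac$ \cite{c}.

\begin{corollary}\label{monster}
If $U$ is a subalgebra of $V^\natural$, then $\tau_{\he}\tau_{\hf}$ lies
in the class which labels the node.
\end{corollary}

\begin{proof}
By \eqref{cv},
$2^{10}\la\he,\hf\ra=2^{10}(\he,\hf)=16+\sum_{j=0}^{n-1}\xi^j|H_j|$.
Counting roots gives the values in \eqref{table} (cf.\ \cite{lyy1}).
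These separate all classes except $4B$ and $3C$. By Lemma \ref{griess},
$\tau_{\he}\tau_{\hf}$ sends $\he^{\,j}$ to $\he^{\,j-2}$. Its order is
thus even for the node $4B$ and divisible by $3$ for the node $3C$.
\end{proof}

\appendix
\section{The structure of $U$}

This appendix derives the decompositions found in \cite{lyy2}, without
expanding any characters. For the unitary series put
\[
c_m=1-\frac6{(m+2)(m+3)},\qquad
h^m_{r,s}=\frac{(r(m+3)-s(m+2))^2-1}{4(m+2)(m+3)},
\]
where $1\le r\le m+1$ and $1\le s\le m+2$. The irreducible
$L(c_m,0)$-modules are the $L(c_m,h^m_{r,s})$, with
$h^m_{r,s}=h^m_{m+2-r,m+3-s}$. Their fusion rules are those of
$\widehat{sl}_2$ at level $m$ in $r$ and at level $m+1$ in $s$ \cite{w}.
Their quantum dimensions are \cite{djx}
\[
d(L(c_m,h^m_{r,s}))=
\frac{\sin\frac{r\pi}{m+2}\,\sin\frac{s\pi}{m+3}}
{\sin\frac{\pi}{m+2}\,\sin\frac{\pi}{m+3}}.
\]
We extend $d$ to direct sums additively and to tensor products
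multiplicatively. The simple currents are the modules with $d=1$.

A \emph{frame} is a family of commuting real conformal vectors with
central charges among the $c_m$ and with sum $\om'$. The VOA $U$ is a
finite sum of irreducible modules $[h_1,\dots,h_t]$ for a frame, each
with $\sum h_i\in\Z$. We call the modules satisfying this condition
\emph{candidates}. The hermitian form shows that $U$, and the commutants
in $U$ of real conformal vectors, are simple and self-dual. We use two
general facts.

(F1) If a simple current $S$ occurs in $U$, then $S\boxtimes U\cong U$ as
modules for the frame. In particular, $S$ occurs exactly once. Indeed,
the modes of $S$ applied to $U$ span a nonzero ideal, so $U$ is a
quotient of $S\boxtimes U$, and the two have the same length.

(F2) Divide a frame into two parts, and let $A$ and $B$ be the commutants
in $U$ of the second and the first part. Then $A$, $B$ and $U$ are
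rational and $C_2$-cofinite \cite{abd,hkl}. The mirror theorem
\cite{lin,mcr} states that $U=\bigoplus_iM_i\otimes N_i$, where the $M_i$
are pairwise inequivalent irreducible $A$-modules and the $N_i$ are
pairwise inequivalent irreducible $B$-modules. It also states that the
class of direct sums of the $M_i$ is closed under fusion, and that
$M_i\mapsto N_i$ preserves fusion rules. Hence
$d(M_i)/d(A)=d(N_i)/d(B)$, both being Perron--Frobenius dimensions
\cite{djx}.

The coefficient of a simple root in the positive roots takes every value
between $1$ and its maximum, so no $H_j$ is empty. Lemma \ref{basis} then
gives $\dim U_2=l+n-1$.

\begin{theorem}\label{structure}
With respect to a frame having the indicated central charges, $U$
decomposes as follows.
\begin{align*}
1A\ (\tfrac12):\quad&[0],\\
2B\ (\tfrac12,\tfrac12):\quad&[0,0],\\
2A\ (\tfrac12,\tfrac7{10}):\quad&[0,0]\oplus[\tfrac12,\tfrac32],\\
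4B\ (\tfrac12,\tfrac7{10},\tfrac7{10}):\quad&[0,0,0]\oplus
[\tfrac12,\tfrac32,0]\oplus[\tfrac12,0,\tfrac32]\oplus
[0,\tfrac32,\tfrac32],\\
3A\ (\tfrac45,\tfrac67):\quad&[0,0]\oplus[3,0]\oplus[0,5]\oplus[3,5]
\oplus2[\tfrac23,\tfrac43],\\
3C\ (\tfrac12,\tfrac{21}{22}):\quad&[0,0]\oplus[0,8]\oplus
[\tfrac12,\tfrac72]\oplus[\tfrac12,\tfrac{45}2]\oplus
[\tfrac1{16},\tfrac{31}{16}]\oplus[\tfrac1{16},\tfrac{175}{16}],\\
5A\ (\tfrac12,\tfrac{25}{28},\tfrac{25}{28}):\quad&[0,0,0]\oplus
[0,\tfrac{15}2,\tfrac{15}2]\oplus[0,\tfrac34,\tfrac{13}4]\oplus
[0,\tfrac{13}4,\tfrac34]\\
&\oplus[\tfrac12,0,\tfrac{15}2]\oplus[\tfrac12,\tfrac{15}2,0]\oplus
[\tfrac12,\tfrac34,\tfrac34]\oplus[\tfrac12,\tfrac{13}4,\tfrac{13}4]\\
&\oplus[\tfrac1{16},\tfrac5{32},\tfrac{57}{32}]\oplus
[\tfrac1{16},\tfrac{57}{32},\tfrac5{32}]\oplus
[\tfrac1{16},\tfrac{57}{32},\tfrac{165}{32}]\oplus
[\tfrac1{16},\tfrac{165}{32},\tfrac{57}{32}].
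\end{align*}
Let $U'(h)$ be the irreducible module of lowest weight $h$ for the
$3A$-algebra $U'$. In the $6A$ case,
\[
U\cong U'\otimes L(\tfrac{25}{28},0)\oplus
U'(\tfrac57)\otimes L(\tfrac{25}{28},\tfrac97)\oplus
U'(\tfrac17)\otimes L(\tfrac{25}{28},\tfrac{34}7).
\]
In the $4A$ case, $U\cong V_{\mathcal N}^+$, where $\mathcal N$ has Gram
matrix $\left(\begin{smallmatrix}4&1\\1&4\end{smallmatrix}\right)$.
\end{theorem}

\subsection{$1A$, $2B$, $2A$ and $4B$ cases}

The first three frames are $\{\he\}$, $\{\he,\hf\}$ and
$\{\tom^1,\tom^2\}$. For $4B$, the orthogonal complement of $A_1$ is a
lattice $E_7\supset A_7$, and $\tom(E_7)\in U$ by Lemma \ref{weyl}. We
take $\tom(A_1)$, $\tom(E_7)$ and $\tom(A_7)-\tom(E_7)$.

Discard $[\frac12,\frac12]$ for $2B$, since $U_1=0$. For $4B$, discard
the candidates with $h_1=\frac1{16}$, by \eqref{spec}. The remaining
candidates are those in the theorem, and they are simple currents. By
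(F1) and the value of $\dim U_2$, those of lowest weight $2$ occur once
each. For $4B$, (F1) then gives $[0,\frac32,\frac32]$.

\subsection{$3A$ case}

Take the frame $\{\tom^1,\tom^2\}$. By \eqref{spec}, the eigenspaces of
$\sigma$ for $\xi$ and $\xi^2$ have weights in $(\frac23,\frac43)+\Z^2$.
So each is a multiple of $[\frac23,\frac43]$, and by Lemma \ref{basis}
each is a single copy. The fixed subalgebra is $A\otimes B$, with $A$ and
$B$ as in (F2). By (F2), the two copies give inequivalent $A$-modules and
inequivalent $B$-modules. Hence $A\ne L(\frac45,0)$ and
$B\ne L(\frac67,0)$. The only nonzero integral highest weights for these
central charges are $3$ and $5$, and they belong to simple currents. Now
apply (F1).

\subsection{$6A$ case}

The orthogonal complement of $A_2$ is a lattice
$E_6\supset A_1\oplus A_5$. The conformal vector
$x=\om'-\tom(A_2)-\tom(E_6)\in U$ has central charge $25/28$. Its
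commutant in $U$ is the kernel of $(s(A_2)+s(E_6))_1$ in $V$. This is a
copy of $U'$, since all sublattices $A_2$ of $E_8$ are conjugate.

By \cite{sy}, a simple VOA with the $3A$ decomposition above is unique.
It has six irreducible modules, of lowest weights
$0,\frac17,\frac57,\frac25,\frac4{35},\frac{19}{35}$. Therefore
$L(\frac{25}{28},h)$ can occur in $U$ only if $7h\in\Z$. This means that
$h$ is $h^5_{1,1}=0$, $h^5_{3,1}=\frac97$ or $h^5_{5,1}=\frac{34}7$.
In particular, $x$ generates the commutant of $U'$. In (F2) the last two
modules can be paired only with $U'(\frac57)$ and $U'(\frac17)$,
respectively. At least one of them occurs, since $\dim U_2=8>5$. Each
lies in the fusion square of the other, so both occur.

\subsection{$3C$ and $5A$ cases}

Write $U=\bigoplus_hL(\frac12,h)\otimes B_h$ with respect to $\he$. We
have $B_{1/16}\ne0$, because $\tau_{\he}\hf\ne\hf$. Once $\he$ belongs to
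a frame, (F2) gives $B_{1/2}\ne0$ and
\begin{equation}\label{qdim}
d(B_0)=d(B_{1/2})=d(B_{1/16})/\sqrt2.
\end{equation}
Let $p$ and $q$ count, with multiplicity, the simple currents and the
other irreducible summands of $B_0$. Define $p'$ and $q'$ likewise for
$B_{1/2}$, and let $t$ be the length of $B_{1/16}$.

For $3C$, the frame is $\{\he,\om'-\he\}$. Since
$528h^9_{r,s}\equiv r^2-1\pmod{11}$, we may take $r=1$ in every
candidate. The values of $h^9_{1,s}$ are
\[
0,\ \tfrac3{16},\ \tfrac56,\ \tfrac{31}{16},\ \tfrac72,\
\tfrac{265}{48},\ 8,\ \tfrac{175}{16},\ \tfrac{43}3,\
\tfrac{291}{16},\ \tfrac{45}2.
\]
So the candidates are the six modules in the theorem, and \eqref{qdim}
reads
\[
1+q(2+\sqrt3)=p'+q'(2+\sqrt3)=t(3+\sqrt3)/2.
\]
Hence $q=q'=p'=1$ and $t=2$. The simple current $[\frac12,\frac{45}2]$
interchanges the two candidates with $h_1=\frac1{16}$, so by (F1) each
occurs once.

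For $5A$, we first check that the vectors of \cite{lyy2} form a frame.
Identify the two components so that $H_j$ consists of the $50$ pairs of
minimal vectors in the class $(j,2j)\in(A_4^*/A_4)^2$. The isometry
$\iota(\gamma_1,\gamma_2)=(\gamma_2,-\gamma_1)$ of $E_8$ fixes $\he$,
interchanges $\tom^1$ and $\tom^2$, and sends $X^j$ to $X^{2j}$. A root
in $H_2$ is a sum of two roots in $H_1$ in $2\cdot6$ ordered ways. A root
in $H_3$ is a sum of a root in $H_1$ and a root in $H_2$ in $3\cdot4$
ways. These counts, \eqref{y} and $(\tom^k,\tom^k)=4/7$ give
\begin{gather*}
(\tom^1)_1X^{\pm1}=\tfrac45X^{\pm1},\qquad
(\tom^2)_1X^{\pm1}=\tfrac65X^{\pm1},\\
(X^1)_1X^1=12X^2,\qquad (X^1)_1X^2=12X^3,\qquad
(X^1)_1X^4=70\tom^1+105\tom^2,
\end{gather*}
and $\iota$ gives the other products. Put $\delta=\tom^1-\tom^2$,
$P=X^1+X^2+X^3+X^4$ and $Q=X^1-X^2-X^3+X^4$. Then $32\he=7\om'+P$ and
\begin{gather*}
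\delta_1\delta=2\om',\qquad \delta_1P=-\tfrac25Q,\qquad
\delta_1Q=-\tfrac25P,\\
Q_1Q=350\om'-12P,\qquad P_1Q=-70\delta-12Q.
\end{gather*}
So $u=(5\delta+Q)/16$ satisfies $\he_1u=0$ and $u_1u=2(\om'-\he)$. Thus
$\he$ and $\frac12(\om'-\he\pm u)$ are commuting conformal vectors. The
last two are interchanged by $\iota$, so each has central charge $25/28$.

Since $224h^5_{r,s}\equiv r^2-1\pmod7$, a candidate has
$r^2+r'^2\equiv2\pmod7$ in its last two factors. This forces
$r,r'\equiv\pm1$. The values of $h^5_{1,s}$ are
$0,\frac5{32},\frac34,\frac{57}{32},\frac{13}4,\frac{165}{32},\frac{15}2$.
So the candidates are the twelve modules in the theorem, and
\eqref{qdim} reads
\[
p+q(3+2\sqrt2)=p'+q'(3+2\sqrt2)=t(2+\sqrt2).
\]
Hence $p=p'=q=q'=t/2$. As $p\ge1$, one of $[\frac12,0,\frac{15}2]$ and
$[\frac12,\frac{15}2,0]$ occurs. By $\iota$ both do, and (F1) gives
$p'=2$. So all four simple currents occur, and $q+q'=t=4$. Together with
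$\iota$, they permute transitively the four candidates counted by $q+q'$,
and also the four counted by $t$. Every multiplicity is therefore $1$.

\begin{remark}
The automorphism $\iota$ has order $4$ on $U_2$. So in the $5A$ case
$\mathrm{Aut}\,U$ is larger than the dihedral group of order $10$ given
in the arXiv version of \cite{lyy2}.
\end{remark}

\subsection{$4A$ case}

Here we keep the idea of \cite{lyy2}, which comes from \cite{dly}. Let
$\la\ep_i,\ep_j\ra=2\delta_{ij}$ for $1\le i,j\le8$. Let $\mathcal K$
consist of the vectors $\sum a_i\ep_i$ with all $a_i\in\Z$ or all
$a_i\in\frac12+\Z$. Then $V$ is the fixed subalgebra of
$\psi=\exp(\frac{\pi\sqrt{-1}}2\sum_i\ep_i(0))$ in $V_{\mathcal K}$. We
normalize the cocycle to be trivial on $\sum_i\Z\ep_i$ and on
$\sqrt2E_8$. Up to conjugacy, the roots of $L=D_3\oplus D_5$ are the
$(\pm\ep_i\pm\ep_j)/\sqrt2$ with $i\ne j$ in the same block, the blocks
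being $\{1,2,3\}$ and $\{4,\dots,8\}$.

The weight one space of each $V_{\Z\ep_i}$ is $sl_2$. So there is an
inner automorphism $\rho$ of $V_{\mathcal K}$ which interchanges
$\ep_i(-1)\vac$ and $t^i=e^{\ep_i}+e^{-\ep_i}$ for every $i$. It fixes
$\ep_i(-1)^2\vac=4\om(\Z\ep_i)$, where $\om(\Z\ep_i)$ is the Virasoro
element of $V_{\Z\ep_i}$. Hence it maps
\[
w_{(\ep_i+\ep_j)/\sqrt2}+w_{(\ep_i-\ep_j)/\sqrt2}
=\tfrac18\big(\ep_i(-1)^2+\ep_j(-1)^2\big)\vac-\tfrac14(t^i)_{-1}t^j
\]
to $\frac18(\ep_i-\ep_j)(-1)^2\vac$. By Lemma \ref{weyl}, $\rho U$ is
thus the fixed subalgebra of $\rho\psi\rho^{-1}$ in $V_{\mathcal N}$,
where $\mathcal N\subset\mathcal K$ consists of the vectors whose
coordinates are constant on each block. The basis
$\frac12(\pm(\ep_1+\ep_2+\ep_3)+\ep_4+\cdots+\ep_8)$ of $\mathcal N$ has
the required Gram matrix. Finally, $\psi t^i=-t^i$, so
$\rho\psi\rho^{-1}$ acts as $-1$ on each $\ep_i(-1)\vac$. It is therefore
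a lift of $-1$, and all such lifts are conjugate. Thus
$U\cong V_{\mathcal N}^+$, which completes the proof of Theorem
\ref{structure}.

\end{document}
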